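# Sharp Covariance Bounds on the Krylov Complexity of Bosonic and Fermionic Gaussian States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov complexity measures how far a state spreads along the basis generated by its Hamiltonian. For Gaussian states, it has been proposed that this complexity is at most the particle number obtained from the trace of the relative covariance matrix. We show that this bound fails and find what replaces it. For $d$ oscillators with positive frequencies obeying a weak arithmetic condition, the complexity never exceeds a constant times $F+F^d$, where $F$ is the time-averaged particle number. This is optimal up to the constant. For almost all frequencies, the determinant of the time-averaged relative covariance matrix gives a finer bound, optimal up to logarithms. We characterize the frequencies for which any such bound exists. With a negative-energy mode, the complexity can grow exponentially while the covariance matrix stays bounded, and we compute the exponent. For Fermions, the particle-number bound holds after multiplication by $2^{d-2}$, and this factor is optimal up to a power of $d$.

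## 1 Introduction

Complexity has become a common tool in quantum information, many-body dynamics and holography. Krylov complexity, introduced for operators in [1] and for states in [2], requires no choice of gates. It can be computed in closed form when the dynamics is governed by a rank-one Lie algebra [3], but it is hard to control otherwise, even for free systems.

Adhikari et al. [4] proposed to control it through the relative covariance matrix $\Delta(t)$ of a Gaussian state:

$$C(t)\le C_{\mathcal F}(t):=\pm\tfrac14\operatorname{Tr}\big(\Delta(t)-1\big),\tag{1.1}$$

with the upper sign for Bosons. Their argument uses the minimality of the Krylov basis, which [2] establishes only on an initial time interval. Later rigorous results point in the opposite direction. Cao bounds occupation numbers by spread complexity [5], adapting [1]. Murugan and van Zyl prove superadditivity under tensor products [6], and Liu and Li show that two Bogoliubov pairs can have more complexity than their pair number [7]. Related work treats quadratic growth for black hole spectra [8], saturation under assumptions on spectral statistics [9], and exponential growth caused by unstable saddles [10]. We know of no earlier valid upper bound in terms of $\Delta$ for general multi-mode states.

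In this paper, we give such a bound and prove it sharp. Let a bar denote the time average, and put $F=\overline{C_{\mathcal F}}$ and $D=\det\overline\Delta$. For almost every choice of $d$ positive frequencies, all pure Bosonic Gaussian states with zero mean satisfy

$$\sup_tC(t)\le A\,(F+F^d),\qquad \sup_t C(t)\le A\,D\log^{4d+1}(3D),\tag{1.2}$$

where $A$ depends only on the frequencies. Products of squeezed vacua attain the first bound up to a constant and the second up to the logarithm. In particular, (1.1) fails by an unbounded factor for every $d\ge2$.

Section 3 proves (1.2) and identifies exactly the frequencies that admit a bound. Section 4 proves sharpness. Section 5 shows that positivity of the frequencies cannot be dropped, and Section 6 treats Fermions.

## 2 Preliminaries

The constants $A,c>0$ may change from line to line. They depend only on the frequencies, except in Sections 3.4 and 5, where they may also depend on the state and on fixed parameters.

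### 2.1 Krylov spread complexity

Let $\psi(t)=e^{-itH}\psi$, and let $P_n$ project onto the span of $\psi,H\psi,\dots,H^{n-1}\psi$. Write $|m\rangle$ for the eigenstates of $H$, $E_m$ for their energies, and $w(m)=|\langle m|\psi\rangle|^2$. The probability of a Krylov index at least $n$ is

$$T_n(t)=\|(1-P_n)\psi(t)\|^2=\min_{\deg p<n}\sum_m w(m)\,\big|e^{-itE_m}-p(E_m)\big|^2,\tag{2.1}$$

and the spread complexity is $C(t)=\sum_{n\ge1}T_n(t)$. Hence $C\ge nT_n$, and $w\ge c\,w'$ implies $T_n\ge c\,T'_n$. If the energies are distinct, then

$$\overline{T_n}=1-\sum_m w(m)\langle m|P_n|m\rangle .\tag{2.2}$$

We write $\overline C$ for the lower limit of the time averages of $C$, so that $\overline C\ge\sum_n\overline{T_n}$.

### 2.2 Gaussian states: Bosonic and Fermionic

We refer to [11] for the standard formulas used here. In normal modes, a stable quadratic Hamiltonian is

$$H=\sum_{j=1}^d\omega_j\hat n_j,\qquad E_m=\omega\cdot m .$$

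For both statistics, $C_{\mathcal F}(t)$ is the mean number of quasi-particles in $\psi(t)$, counted with $\psi$ as the vacuum. This number is even, and $H$ changes it by at most two. So $T_n$ is at least the probability that the number is $\ge 2n$, which gives

$$C(t)\ge\tfrac12C_{\mathcal F}(t).\tag{2.3}$$

This is the argument of [1, 5].

From now until Section 6, a Gaussian state means a pure Bosonic Gaussian state with zero mean:

$$\psi\propto\exp\Big(\tfrac12\sum_{j,k}W_{jk}a_j^\dagger a_k^\dagger\Big)|0\rangle,\qquad W=W^T,\quad\|W\|<1 .$$

The singular values of $W$ are $\tanh r_j$. The covariance matrix $V(t)$ is normalized to $1$ in the vacuum, and $\Delta(t)=V(t)V(0)^{-1}$. Put

$$N_j=\langle\hat n_j\rangle,\qquad N=\sum_jN_j=\sum_j\sinh^2r_j,\qquad \nu_j=2N_j+1 .$$

Suppose all $\omega_j>0$. Among modes of equal frequency, choose a basis that diagonalizes $\langle a_i^\dagger a_j\rangle$. Time averaging then gives $\overline V=\bigoplus_j\nu_j1_2$. By purity, $\det V(0)=1$, and the $j$-th diagonal block of $V(0)^{-1}$ has trace $2\nu_j$. Therefore

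$$F=2\sum_jN_j(N_j+1)\ge 2N+\frac{2N^2}{d},\qquad D=\prod_j\nu_j^2 .\tag{2.4}$$

If $V_j$ is the $j$-th diagonal block of $V(0)$ and $\hat N=\sum_j\hat n_j$, then

$$\langle e^{s\hat n_j}\rangle=\det\big[1-\tfrac12(e^s-1)(V_j-1)\big]^{-1/2},\qquad \langle e^{s\hat N}\rangle=\prod_j\big[1-(e^{2s}-1)\sinh^2r_j\big]^{-1/2},\tag{2.5}$$

as long as the expressions in brackets are positive.

A product of single-mode squeezed vacua has diagonal $W$. Its weights satisfy

$$w(2m)\ge4^{-d}\prod_j(1-q_j)q_j^{m_j},\qquad q_j=\tanh^4r_j,\qquad \frac1{1-q_j}\ge\frac{\nu_j}4 .\tag{2.6}$$

To see this, put $u=\cosh^2r$. One mode has weights $u^{-1/2}\binom{2i}{i}4^{-i}(1-1/u)^i$. Now use $\binom{2i}{i}4^{-i}\ge\frac1{2\sqrt u}e^{-i/u}\ge\frac1{2\sqrt u}(1-1/u)^i$ and $1-q\le2/u$.

## 3 Upper bound on Krylov complexity for pure Gaussian states

In this section all frequencies are positive, and we choose the unit of time so that the smallest equals $1$. We measure near-resonances by

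$$\delta(R)=\min\{|\omega\cdot k|:\ k\in\mathbb Z^d,\ |k|_\infty\le R,\ \omega\cdot k\ne0\},\qquad \mathcal L(R)=\log\big(2+1/\delta(R)\big).$$

**Theorem 1.**

(a) *If $\mathcal L(R)=O(R)$, every Gaussian state satisfies $\sup_tC(t)\le A(F+F^d)$.*

(b) *For almost every $\omega$, every Gaussian state satisfies $\sup_tC(t)\le AD\log^{4d+1}(3D)$.*

(c) *The complexity is bounded in time for every Gaussian state if and only if $\log\mathcal L(R)=o(R)$. In that case it is bounded by a function of $F$.*

The condition in (a) holds for all algebraic frequency vectors, resonant or not, and for almost every $\omega$.

### 3.1 Growth order of Krylov spread complexity

We begin with a standard conformal-mapping estimate. Part (ii) is the state version of the bound on the growth rate discussed in [1].

**Lemma 1.**

(i) *If $H\ge0$ and $\langle e^{\beta H}\rangle\le M$, then $T_n(t)\le M\big(t^2/(t^2+\beta^2)\big)^n$.*

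(ii) *Let $H$ be arbitrary, let $b_\pm>0$, and put $b=b_++b_-$. If $\langle e^{sH}\rangle\le M$ for $-b_-\le s\le b_+$, then $C(t)\le Me^{2\pi|t|/b}/\sin^2(\pi b_-/b)$.*

*Proof.* Let $\xi$ be a unit vector with $P_n\xi=0$. The function $\langle\xi|e^{-izH}|\psi\rangle$ vanishes to order $n$ at $z=0$. It is holomorphic and bounded by $\sqrt M$ on the half-plane $\operatorname{Im}z<\beta/2$ in case (i), and on the strip $-b_-/2<\operatorname{Im}z<b_+/2$ in case (ii). If $\phi$ maps this domain conformally onto the unit disc with $\phi(0)=0$, the Schwarz lemma gives $T_n(t)\le M|\phi(t)|^{2n}$.

For (i), take $\phi=z/(z-i\beta)$. For (ii), put $\vartheta=\pi b_-/b$ and $\zeta=e^{2\pi z/b+i\vartheta}$, and take $\phi=(\zeta-e^{i\vartheta})/(\zeta-e^{-i\vartheta})$. Then $1-|\phi(t)|^2\ge e^{-2\pi|t|/b}\sin^2\vartheta$, and we sum over $n$. ∎

Since $V_j\le2\nu_j$, equation (2.5) gives

$$\langle e^{\hat n_j/(3\nu_j)}\rangle\le2 .\tag{3.1}$$

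By convexity, (i) applies with $M=2$ and $\beta=1/(3\sum_j\omega_j\nu_j)$. Thus $C(t)\le18(\sum_j\omega_j\nu_j)^2t^2$ for all positive frequencies.

### 3.2 Bound in terms of the trace

We interpolate $e^{-itE}$ on the low levels and suppress the interpolant elsewhere with a polynomial filter, as in the convergence theory of the Lanczos method [12]. The point to establish is that the square of the number of low levels is a sufficient degree.

**Lemma 2.** *Let $0<\beta\le1$, and let $\psi$ be any state with $M=\sum_{m\ne0}w(m)e^{\beta E_m}<\infty$. Then*

$$\sup_tC(t)\le AM\sum_{j\ge1}L(j/\beta)^2e^{-j/256},\tag{3.2}$$

*where $L(X)$ is a nondecreasing function with $L(X)\le AX^{d-1}\big(X+\mathcal L(X)\big)$.*

*Proof.* Fix $t$ and $X\ge1/\beta$. Let $x_1,\dots,x_J$ be the distinct levels in $[0,X]$, so that $J\le(2X)^d$. Put

$$G=\max_j\sum_{i\ne j}\log\frac X{|x_i-x_j|}.$$

Each difference has the form $\omega\cdot k$ with $|k|_\infty\le X$. For fixed $k_2,\dots,k_d$, these numbers lie in an arithmetic progression with step at least $1$. On each side of zero, the nearest nonzero term contributes at most $\log X+\mathcal L(X)$. The remaining terms contribute at most $\sum_{i\le X}\log(X/i)\le X$. Hence we can choose an integer $L=L(X)\ge J+G+X$ of the stated size.

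Let $\ell$ be the Lagrange polynomial of degree less than $J$ with $\ell(x_j)=e^{-itx_j}$. For $E\ge X$,

$$|\ell(E)|\le Je^G(E/X)^{J-1}\le(4E/X)^L .\tag{3.3}$$

Put $l=384L$ and $Y=l^2X/16$. Define a polynomial $g$ of degree $l-1$ by

$$g(Y\sin^2\theta)=\Big(\frac{\sin l\theta}{l\sin\theta}\Big)^2 .$$

Then $g(0)=1$, and on $[0,Y]$ we have $0\le g\le\min\{1,X/(16E)\}$. Markov's inequality, applied to $g-\frac12$, gives $1-g\le l^2E/Y=16E/X$ on the same interval. The binomial tail

$$\chi=\sum_{j=L}^{2L}\binom{2L}{j}g^j(1-g)^{2L-j}$$

therefore satisfies, on $[0,Y]$,

$$0\le\chi\le1,\qquad \chi\le(X/4E)^L,\qquad 1-\chi\le(64E/X)^L .\tag{3.4}$$

Take $p=\ell\chi$, which has degree less than $2Ll=768L^2$. By (3.3) and (3.4), $|p|\le1$ at every level below $X$ and on all of $[X,Y]$. For $E\ge Y$, Chebyshev's growth bound for the interval $[X,Y]$ gives

$$|p(E)|\le(8E/Y)^{2Ll}\le e^{6LlE/Y}=e^{E/4X}\le e^{\beta E/4}.$$

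The error $|p(E)-e^{-itE}|^2$ vanishes at $E=0$, and it is at most $4^{-L}$ at levels $E\le X/128$. At all other levels it is at most $4e^{\beta E/2}\le4e^{-\beta X/256}e^{\beta E}$. By (2.1),

$$T_n(t)\le4Me^{-\beta X/256}\qquad\text{for }n\ge768L(X)^2 .$$

The choice $p=1$ gives $T_n\le4M$ for every $n$. Summing over $n$, with $X=j/\beta$, proves (3.2). ∎

*Proof of Theorem 1(a).* Take $s=1/(8(1+N))$ and $\beta=s/\omega_{\max}$. By (2.5),

$$\langle e^{s\hat N}\rangle\le\big(1-N(e^{2s}-1)\big)^{-1/2}\le1+\tfrac12\min(1,N).$$

The probability that $\hat N>0$ is at most $\min(1,N)$, so $M\le\frac32\min(1,N)$. The hypothesis gives $L(X)\le AX^d$. Hence (3.2) and (2.4) yield

$$\sup_tC(t)\le A\min(1,N)(1+N)^{2d}\le A(F+F^d).\qquad∎$$

### 3.3 Bound in terms of the determinant

*Proof of Theorem 1(b).* For almost every $\omega$ there is $\gamma>0$ such that

$$|\omega\cdot k|\ge\frac{\gamma\,|k|_\infty}{\log^{d+1}(2+|k|_\infty)\prod_j\max(1,|k_j|)}\qquad(k\in\mathbb Z^d\setminus\{0\}).\tag{3.5}$$

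Indeed, within a fixed ball, the set $\{\omega:|\omega\cdot k|\le\eta\}$ has measure $O(\eta/|k|_\infty)$. The resulting series over $k$ converges, so the Borel–Cantelli lemma applies.

Label the modes so that $\nu_1$ is largest, and let $x\ge\log(3D)$. The box $\{m:m_j\le x\nu_j\}$ has at most $(2x)^d\sqrt D$ points. By (3.1), its complement has weight at most $2de^{-x/3}$. Since $\log(2+x\nu_1)\le2x$, (3.5) shows that the energies in the box are separated by at least

$$\eta=\frac{c\,\nu_1}{x^{2d}\sqrt D}.$$

Put $\sigma=6/\eta$. The Fejér kernel $\varphi(E)=\big(\sin(\sigma E/2)/(\sigma E/2)\big)^2$ is an average of the functions $e^{-isE}$ over $|s|\le\sigma$, and $\varphi(E)\le\eta^2/(9E^2)$. The matrix $\varphi(E_m-E_{m'})$, indexed by the box, has unit diagonal and off-diagonal row sums below $\frac12$. So there are coefficients $|c_m|\le2$ for which

$$f(E)=\sum_{m\in\text{box}}c_m\varphi(E-E_m)$$

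equals $e^{-itE}$ at all energies of the box. The separation also gives $|f|\le5$ on $\mathbb R$.

It follows that $\|\psi(t)-f(H)\psi\|^2\le Ae^{-x/3}$. Moreover, $f(H)\psi$ is a superposition of the states $\psi(s)$ with $|s|\le\sigma$, and its coefficients have total modulus at most $2(2x)^d\sqrt D$. Apply Lemma 1(i) to these states with $\beta\ge c/\nu_1$, so that $1+\sigma^2/\beta^2\le A_1Dx^{4d}$. This gives

$$T_n(t)\le Ae^{-x/3}+Ax^{2d}D\exp\Big(-\frac n{A_1Dx^{4d}}\Big).$$

Since $D\le e^x$, we obtain $T_n(t)\le Ae^{-x/3}$ for $n\ge2A_1Dx^{4d+1}$. Summing over $n$, with $x=\log(3D)+j$ for $j\ge0$, proves the claim. ∎

### 3.4 Frequencies that admit a bound

*Proof of Theorem 1(c).* If $\log\mathcal L(R)=o(R)$, then $L(X)\le e^{o(X)}$. The series (3.2) converges for every $\beta$, and the choice of $\beta$ in Section 3.2 gives a bound depending only on $F$.

For the converse we use nearly degenerate levels, the mechanism behind unbounded spreading with point spectrum in [13]. Suppose $\log\mathcal L(R)\ge aR$ along a sequence $R\to\infty$, with $a>0$. Take the product state with all $q_j=q=e^{-a/2d}$.

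Choose $k$ attaining $\delta=\delta(R)$, and let $m,m'$ be twice its positive and negative parts. Then $|E_m-E_{m'}|=2\delta$, both energies are at most $AR$, and by (2.6) both weights are at least $ce^{-aR/2}$.

The minimizer $p$ in (2.1) has $\|p(H)\psi\|\le1$, so $|p(2\omega_1i)|\le Aq^{-i/2}$ for $0\le i<n$. Lagrange interpolation at these equally spaced points gives $|p(z)|\le e^{Bn}$ for $|z|\le n$, with $B$ independent of $n$ and $t$. Take $n=\lfloor\mathcal L(R)/2B\rfloor$, which is much larger than $R$. Cauchy's estimate gives

$$|p(E_m)-p(E_{m'})|\le2\delta e^{Bn}\to0 .$$

At $t=\pi/2\delta$, the phases $e^{-itE_m}$ and $e^{-itE_{m'}}$ are opposite. These two levels alone force $T_n(t)\ge ce^{-aR/2}$. Hence $C(t)\ge nT_n(t)\ge ce^{aR/2}\to\infty$. ∎

## 4 Multi-mode Bosons: saturation of the bounds

**Theorem 2.** *Let the frequencies be positive and rationally independent. Every product of single-mode squeezed vacua satisfies $1+\overline C\ge cD$. If the squeezing parameters are equal, then $\overline C\ge c(F+F^d)$.*

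No further arithmetic condition is needed.

### 4.1 Low-lying levels in the Krylov space

The key fact is that $n$ Krylov vectors contain only $O(\sqrt n)$ low-lying eigenstates. Asymptotic counts of this kind are usually obtained by potential theory [12]. Here a direct argument is available, because the spectrum is invariant under upward shifts.

**Lemma 3.** *Let $w(m)=Z^{-1}\prod_jq_j^{m_j}$ with $Z=\prod_j(1-q_j)^{-1}$, and let the frequencies be positive and rationally independent. Then $1+\overline C\ge cZ^2$.*

*Proof.* Put $Z_j=(1-q_j)^{-1}$, with $Z_1$ the largest. We may assume $Z_1\ge2$, since otherwise the claim is trivial. Let $X=2\sum_j\omega_jZ_j$, and let $\Pi$ project onto energies in $[0,X]$. Since $X\ge2\langle H\rangle$, these energies carry weight at least $\frac12$.

Consider the Slater determinant of the first $n$ Krylov vectors. By the Vandermonde formula, it assigns to a set of levels $e_1<\dots<e_n$ a probability proportional to

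$$\prod_{i<j}(e_j-e_i)^2\prod_iw(e_i).\tag{4.1}$$

The number $\mathcal N$ of occupied levels in $[0,X]$ has mean $\operatorname{Tr}(P_n\Pi)$.

Let $s=\lceil X/\omega_1\rceil$. Given a configuration with $\mathcal N\ge2k$, add $s$ quanta of mode $1$ to each of $e_{k+1},\dots,e_n$. This map preserves the order and is injective. It affects (4.1) in three ways:

- The product of weights is multiplied by at least $q_1^{sn}$.
- No distance decreases.
- The $k^2$ distances $e_j-e_i$ with $i\le k<j\le2k$ at least double.

The images have total probability at most one, so

$$\Pr(\mathcal N\ge2k)\le q_1^{-sn}4^{-k^2}.$$

We have $s\le AZ_1$ and $\log(1/q_1)\le2/Z_1$, so $q_1^{-sn}\le e^{An}$. Therefore

$$\operatorname{Tr}(P_n\Pi)\le1+2\sum_{k\ge1}\min\big(1,e^{An}4^{-k^2}\big)\le A\sqrt n .$$

Every weight is at most $1/Z$, so (2.2) gives $\overline{T_n}\ge\frac12-A\sqrt n/Z$. This is at least $\frac14$ for all $n\le cZ^2$. ∎

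### 4.2 Squeezed states and the thermofield double

*Proof of Theorem 2.* By (2.6) and the monotonicity of $T_n$ in the weights, Lemma 3 applies with frequencies $2\omega$ and $Z\ge4^{-d}\sqrt D$. This gives $1+\overline C\ge cD$.

For equal squeezing, (2.4) gives $D=(1+2F/d)^d$. Combining this with $\overline C\ge F/2$ from (2.3) proves the second claim. ∎

The same lemmas determine the plateau of the thermofield double of $d$ oscillators, evolved with $(H_L+H_R)/2$. At inverse temperature $\beta_0\le1$, its weights are $e^{-\beta_0E_m}/Z$. Lemma 2 with $\beta=\beta_0/2$ has $M\le2^d$, and $Z\ge c\beta_0^{-d}$. For rationally independent frequencies with $\mathcal L(R)=O(R)$, we obtain

$$cZ^2\le1+\overline C\le1+\sup_tC(t)\le AZ^2 .\tag{4.2}$$

The plateau is thus of the order of the *square* of the partition function, although only about $Z$ levels are appreciably populated.

## 5 Bosons with a negative-energy mode

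Now let the frequencies be nonzero and of both signs. The motion is still stable. The matrix $V(t)$ is an orthogonal conjugate of $V(0)$, so

$$C_{\mathcal F}(t)\le d\sinh^2(2r_{\max})\quad\text{for all }t.$$

We assume that for every $\epsilon>0$ there is $\gamma>0$ with

$$|\omega\cdot k|\ge\gamma|k|_\infty^{-(d-1)-\epsilon}\qquad(k\in\mathbb Z^d\setminus\{0\}).\tag{5.1}$$

By (3.5), this holds for almost every $\omega$. It also holds for the ideal Penning trap [14] with $\omega=(2^{1/3},1,-2^{-4/3})$, as one sees by taking norms in $\mathbb Q(2^{1/3})$.

Put $W_s=e^{s\omega/2}We^{s\omega/2}$, with $\omega$ regarded as a diagonal matrix. Let $(-\beta_-,\beta_+)$ be the maximal interval around $0$ on which $\|W_s\|<1$. On this interval $\langle e^{sH}\rangle$ is finite, because $e^{sH/2}\psi$ is the Gaussian state with matrix $W_s$.

Call $W$ *generic* if two conditions hold:

1. Its diagonal entries are nonzero. This makes $\beta_\pm$ finite.
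2. For each real $s$, the top singular value $\rho(s)$ of $W_s$ is simple and its singular vector has no zero entry.

Almost every $W$ is generic. In the Takagi decomposition $W=U\Sigma U^T$, a repeated top singular value and a vanishing entry of $U$ each have real codimension two, and varying $s$ adds only one dimension. By the Perron–Frobenius theorem, every $W$ with positive entries is generic.

**Theorem 3.** *Let $d\ge3$, let the frequencies have both signs and satisfy (5.1), and let $W$ be generic. Then*

$$\lim_{t\to\infty}\frac{\log C(t)}t=\frac{2\pi}{\beta_++\beta_-}>0 .$$

So no locally bounded function of $\Delta(t)$ bounds $C(t)$. Genericity is preserved under rescaling $W$, so this happens even when $\sup_tC_{\mathcal F}(t)$ is arbitrarily small.

The upper bound is Lemma 1(ii) with $b_\pm\uparrow\beta_\pm$. For the lower bound, fix $b_\pm>\beta_\pm$ and put

$$b=b_++b_-,\qquad Q(x)=\tfrac12\max(b_+x,-b_-x).$$

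### 5.1 Density of populated levels

Let $u$ be the unit vector, unique up to sign, with $W_su=\rho(s)u^*$. Put $v_j(s)=|u_j|^2$ and $|m|=\sum_jm_j$.

**Lemma 4.** *If $m\in2\mathbb N^d$, $|m|\to\infty$ and $m/|m|\to v(s)$, then*

$$\log w(m)=-sE_m+|m|\log\rho(s)+o(|m|).$$

*Proof.* Let $|m|=2k$ and $h(z)=z^TW_sz/\rho(s)$. Expanding the exponential that defines $\psi$ gives

$$w(m)=w(0)\,e^{-sE_m}\rho(s)^{2k}\,\frac{m!}{(2^kk!)^2}\,\big|[z^m]h^k\big|^2 .$$

Since $h$ is homogeneous, Cauchy's formula with $\theta_d=0$ reads

$$[z^m]h^k=u^{-m}\int_{[-\pi,\pi]^{d-1}}h(ue^{i\theta})^ke^{-im\cdot\theta}\frac{d\theta}{(2\pi)^{d-1}} .$$

If $\rho_2<1$ is the second singular value of $W_s/\rho(s)$, the Takagi decomposition gives

$$|h(ue^{i\theta})|\le\rho_2+(1-\rho_2)\Big|\sum_jv_je^{i\theta_j}\Big|^2\le1-c|\theta|^2,\qquad h(u)=1 .$$

Thus the Hessian of the phase $\log h(ue^{i\theta})-im\cdot\theta/k$ has negative definite real part at $0$. The gradient there is $2iv-im/k$, which tends to zero. By the implicit function theorem, the phase has a complex critical point $\theta_*\to0$.

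Translate the integration torus by $\theta_*$. The modulus of the integrand then has a unique nondegenerate maximum at $\theta_*$: this follows from Taylor's theorem nearby and from continuity elsewhere. Laplace's method shows that the integral has modulus $e^{o(k)}$. Finally, Stirling's formula gives $m!\prod_jv_j^{-m_j}/(2^kk!)^2=e^{o(k)}$. ∎

**Lemma 5.** *For large $t$ and every real $x$, there is a level with*

$$|E_m-x|\le t^{-1.1},\qquad w(m)\ge\exp\big(-2Q(x)-At^{0.6}\big).$$

*Proof.* The convex body $\mathcal B=\{y:|y|_\infty\le R,\ |\omega\cdot y|\le R^{1-d}\}$ has volume of order one. By (5.1), its first minimum with respect to $\mathbb Z^d$ is at least $cR^{-\epsilon}$. Minkowski's second theorem bounds its last minimum by $AR^{(d-1)\epsilon}$. Hence every translate of $AR^{(d-1)\epsilon}\mathcal B$ meets $2\mathbb Z^d$.

Take $R=t^{0.58}$ and $\epsilon$ small. Since $d\ge3$, each $y\in\mathbb R^d$ has an $m\in2\mathbb Z^d$ with

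$$|m-y|_\infty\le t^{0.6},\qquad|\omega\cdot(m-y)|\le t^{-1.1}.\tag{5.2}$$

Put $v_\pm=v(\pm\beta_\pm)$, and note that $\rho(\pm\beta_\pm)=1$. By (2.5), the weights decay exponentially in $|m|$, so Lemma 4 implies $\pm\,\omega\cdot v_\pm>0$. By continuity, some $v_0=v(s_0)$ has $\omega\cdot v_0=0$.

Let $B$ be a large constant. For $\pm x\ge Bt^{0.6}$, apply (5.2) to $y=xv_\pm/(\omega\cdot v_\pm)$. If $B$ is large enough, $m/|m|$ is so close to $v_\pm$ that Lemma 4 gives $w(m)\ge e^{-b_\pm|x|}$.

For $|x|\le Bt^{0.6}$, use $y=B't^{0.6}v_0+x\omega/(\omega\cdot\omega)$ with a constant $B'\gg B$. Lemma 4 now gives $w(m)\ge e^{-At^{0.6}}$. ∎

### 5.2 Exponential growth

We need a growth estimate for polynomials. Its second part is a known weighted Markov inequality [15].

**Lemma 6.** *If $\deg p\le n$ with $n\ge3$, and $|p|\le e^Q$ on $\mathbb R$, then for $0<|y|\le n$,*

$$\log|p(x+iy)|\le Q(x)+\frac b{2\pi}|y|\log\frac n{|y|}+A|y|,\qquad|p'(x)|\le A\,e^{Q(x)}\log n .$$

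*Proof.* Since $Q$ is subadditive, $e^{-Q(x)}p(x+\cdot)$ satisfies the same hypothesis. So we may take $x=0$, and by conjugation $y>0$. Poisson's inequality reads

$$\log|p(iy)|\le\frac y\pi\int\frac{\log|p(s)|}{s^2+y^2}\,ds .$$

The range $|s|\le n$ contributes at most $\frac{by}{4\pi}\log(1+n^2/y^2)$. For $|s|>n$, Chebyshev's bound gives $|p(s)|\le e^{bn/2}(2|s|/n)^n$, so this range contributes at most $Ay$. The derivative bound follows from Cauchy's estimate on a circle of radius $1/\log n$. ∎

*Proof of Theorem 3.* Fix $0<a<2\pi/b$ and let $n=\lfloor e^{at}\rfloor$. We claim that $T_n(t)>\exp(-t^{0.7})$ for large $t$.

Suppose this fails along a sequence $t\to\infty$. Let $p$ be the minimizer in (2.1), and put

$$f(x)=p(x)-e^{-itx},\qquad \epsilon_t=\sup_{\mathbb R}|f|e^{-Q}<\infty .$$

Lemma 6 gives $|f'|\le At(1+\epsilon_t)e^Q$. At the level that Lemma 5 associates with $x$,

$$|f(E_m)|\le\sqrt{T_n/w(m)}=o(1)\,e^{Q(x)},$$

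uniformly in $x$. Integrating $f'$ from $E_m$ to $x$ yields $\epsilon_t\le o(1)+At^{-0.1}(1+\epsilon_t)$. Therefore $\epsilon_t\to0$.

The functions $p(z/t)$ thus converge to $e^{-iz}$ on the real axis. By Lemma 6, they are bounded by $\exp\big(ab|\operatorname{Im}z|/2\pi+o(1)\big)$, locally uniformly in $z$. Vitali's theorem extends the convergence to $\mathbb C$. At $z=i$ this gives $1\le ab/2\pi$, a contradiction.

Hence $C(t)\ge nT_n(t)\ge e^{at-o(t)}$. Letting $a\uparrow2\pi/b$ and $b_\pm\downarrow\beta_\pm$ completes the proof. ∎

## 6 Fermions

For $d$ Fermionic modes, $C_{\mathcal F}\le d$. A linear bound does hold, but its constant must be exponentially large.

**Theorem 4.** *Let $d\ge2$. Every pure Fermionic Gaussian state satisfies*

$$C(t)\le2^{d-2}C_{\mathcal F}(t).$$

*For rationally independent frequencies, some such state has $\overline C\ge2^d/(6\sqrt d)-1$.*

*Proof.* A parity sector has dimension $2^{d-1}$, so $C\le2^{d-1}T_1$. Here $T_1$ is the probability of having at least two quasi-particles, so $T_1\le C_{\mathcal F}/2$.

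For the lower bound, put $I=\sum_mw(m)^2$. Equation (2.2) and the Cauchy–Schwarz inequality give $\overline{T_n}\ge1-\sqrt{nI}$. Summing over $n\le 1/I$ gives $\overline C\ge1/(3I)-1$.

We average $I$ over Gaussian states, as in the anticoncentration estimates of [16]. The even Gaussian states form one orbit of $\mathrm{Spin}(2d)$, and this orbit contains all even Fock states. Their tensor squares span an irreducible representation of dimension $\frac12\binom{2d}d$. By Schur's lemma, $\mathbb E\,w(m)^2=2/\binom{2d}d$ for each even Fock state. Therefore

$$\mathbb E\,I=2^d\Big/\binom{2d}d\le\frac{2\sqrt d}{2^d},$$

and some state has $I$ no larger than this. ∎

## 7 Conclusion

The relative covariance matrix does control the Krylov complexity of Gaussian states, in a different form from (1.1). For $d$ oscillators with positive, rationally independent frequencies and $\mathcal L(R)=O(R)$, Theorems 1 and 2 give

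$$c\,(F+F^d)\ \le\ \sup_{\psi:\ \overline{C_{\mathcal F}}=F}\ \sup_tC(t)\ \le\ A\,(F+F^d).$$

For almost all frequencies, $\det\overline\Delta$ fixes the plateau of every squeezed product state up to logarithms. Each hypothesis has a role. Doubly exponentially small resonances destroy boundedness, and with three or more modes a single negative frequency generically produces exponential growth.

Several questions remain. We have not determined the optimal constants or the best power of the logarithm in Theorem 1(b). For states entangled across normal modes, the determinant is proved only as an upper bound, and a two-sided formula would be of interest. Displaced and mixed states, and two modes of opposite sign, are not treated here.
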